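\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\head}[1]{\bigskip\bigskip\noindent{\large #1}\par\nopagebreak\bigskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Infrared Propagators of the Parisi Spin Glass}

\smallskip
{\large at All Temperatures and Fields}

\bigskip\bigskip
{\large Abstract}
\end{center}

\noindent The Replica Fourier Transform splits the mass-matrix of the Ising spin glass into blocks. With full replica symmetry breaking, the longitudinal-anomalous blocks have been inverted for Landau expansions valid near the critical temperature. We invert them at small momentum $p$ for the exact mass-matrix, at every positive temperature and every field in the glassy phase. We prove that the inverse of each block is given by the Green function of a Sturm-Liouville problem, up to a uniformly bounded correction. This yields the $p^{-3}$ and $p^{-2}$ terms of the four-replica propagators in closed form, with a remainder $O(1/p)$, for overlaps inside the continuous part of the Parisi solution, wherever its density is positive, and also within a pure state. The Gaussian free energy per mode diverges as $1/p$ in a field and as $\ln(1/p)/p$ in zero field, and we give both amplitudes.

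\head{1. Introduction}

In mean field theory the glassy phase of the Ising spin glass is described by the Parisi solution [1], in which a continuum of overlaps is arranged on an ultrametric tree. The short-range model [2] is approached by expanding around this solution. The expansion is built from the Gaussian propagators $G^{ab,cd}(p)$, which form the inverse of a four-replica mass-matrix $M^{ab,cd}(p)$. Since the solution is marginally stable, the propagators are singular at small momentum $p$, and their singularities govern the correlations at long distance.

The algebraic part of the inversion is understood. Temesv\'ari \textit{et al} [3] block-diagonalized a general ultrametric matrix, and De Dominicis \textit{et al} [4] did so with the Replica Fourier Transform (RFT). Pimentel and De Dominicis [5] constructed the corresponding fields, and expressed the propagators and the Gaussian free energy through the blocks. For $R$ steps of replica symmetry breaking (RSB) the replicon sector is then diagonal. Each longitudinal-anomalous (LA) block, however, leaves $R+1$ coupled equations, which become an integral equation when $R\to\infty$.

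That equation was solved by De Dominicis and Kondor [6] for the truncated model, a Landau expansion valid near the critical temperature $T_c$; see [7] for a review. Its kernel is then proportional to the smaller of two overlaps, so that it reduces to a differential equation, and singularities $p^{-2}$, $p^{-3}$ and $p^{-4}$ result. For the same model Ferrero and Parisi [8] obtained the exponential dependence of the $p^{-3}$ term on the overlaps, and De Dominicis \textit{et al} [9] found $\ln p/p^3$ for the averaged correlation functions. Temesv\'ari [10] studied the expansion of the propagators in the small breakpoint of the order parameter. Away from $T_c$ one knows the replicon eigenvalues [11], Ward identities [12], and an analysis of the spectrum near zero temperature [13]. To our knowledge the LA propagators have not been obtained there. The exact kernel lacks the simple form on which the solution near $T_c$ rests.

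In this article we solve the equations of [5] in the infrared, for the exact mass-matrix and in the whole glassy phase. For example, the propagator at fixed overlap $q$ is
\begin{equation}
G^{ab,ab}(p)=\sqrt{\frac{2w(q)}{x'(q)}}\;\frac{1}{x(q)\,p^3}-\frac{1}{2x(q)^2p^2}+O(1/p),\tag{1}
\end{equation}
where $x(q)$ is the Parisi function and $w(q)$ is a third moment of the local susceptibility. The general results are (44) and (45) for the propagators, (46) for a pure state, and (51) and (52) for the free energy. They follow from the bound (31), which compares the exact integral equation with a differential one. The shape of the Parisi solution, which we need as input, was recently established by Lopatto [14,15].

Section 2 recalls the block form of the mass-matrix and the mean-field solution. The exact masses are computed in Section 3, and the LA blocks are inverted in Section 4. Section 5 gives the propagators and Section 6 the free energy. Section 7 contains our conclusions.

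\head{2. Spin Glass Model and Parisi Solution}

We take the Edwards-Anderson model in a field $H\ge0$ at temperature $T=1/\beta>0$, in units where $T_c=1$. We divide the mass-matrix of [5] by the coordination number $z$ and measure momenta in units of $\sqrt z$, so that
\begin{equation}
M^{ab,cd}=(p^2+1)\delta^{Kr}_{ab,cd}-\beta^2\left(\langle S^aS^bS^cS^d\rangle-\langle S^aS^b\rangle\langle S^cS^d\rangle\right).\tag{2}
\end{equation}
The averages have the weight $\exp(\beta^2\sum_{(ab)}Q^{ab}S^aS^b+\beta H\sum_aS^a)$. The Parisi matrix $Q^{ab}$ has block sizes $p_0=n,p_1,\dots,p_{R+1}=1$ and entries $Q_0,\dots,Q_R$.

An ultrametric matrix has LA components $M_t^{r,s}$, where $r=a\cap b$, $s=c\cap d$ and $t$ is the largest cross-overlap. It also has replicon components $M^{r,r}_{u,v}$, with two cross-overlaps $u,v>r$. Their transforms are
\begin{equation}
\hat M_t^{r,s}=\sum_{j=t}^{R+1}p_j^{(r,s)}\nabla_jM_j^{r,s},\qquad
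\hat M^{r,r}_{u,v}=\sum_{i=u}^{R+1}\sum_{j=v}^{R+1}p_ip_j\nabla_i\nabla_jM^{r,r}_{i,j}.\tag{3}
\end{equation}
Here $\nabla$ is the backward difference and $M_{-1}^{r,s}=0$. For $r\le s$, the weight $p_j^{(r,s)}$ equals $p_j$, $2p_j$, $4p_j$ when $j\le r$, $r<j\le s$, $j>s$ respectively. We use the following result of [4,5]. The double transform of $G=M^{-1}$ is $1/\hat M^{r,r}_{u,v}$, and its single transform $\hat F$ obeys (equation (136) of [5])
\begin{equation}
\hat\Lambda_t^r\hat F_t^{r,s}=-\frac{\hat M_t^{r,s}}{\hat\Lambda_t^s}-\frac14\sum_{j=0}^R\hat M_t^{r,j}\,\delta_j^{(t-1)}\hat F_t^{j,s},\qquad
\hat\Lambda_t^r=\hat M^{r,r}_{r+1,\max(t,r+1)},\tag{4}
\end{equation}
where $\delta_j^{(t-1)}$ equals $p_j-p_{j+1}$, $p_j-2p_{j+1}$, $2(p_j-p_{j+1})$ when $j<t-1$, $j=t-1$, $j\ge t$.

Put $q_0=Q_0$, $q_1=Q_R$, $Q_{-1}=0$ and $\mu=\sum_r(p_{r+1}-p_r)\delta_{Q_r}$, and let $x(q)=p_t$ for $Q_{t-1}\le q<Q_t$. The Parisi equation and the associated local field [16] are
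\begin{equation}
\partial_q\Phi=-\tfrac12\beta^2(\Phi''+x\Phi'^2),\qquad dY_q=\beta^2x\,\Phi'(q,Y_q)\,dq+\beta\,d\mathcal B_q,\tag{5}
\end{equation}
with $\Phi(q_1,y)=\ln\cosh y$, $Y_0=\beta H$ and $\mathcal B$ a Brownian motion. We write $\E$ for the mean and $\E_q$ for the mean conditioned on the path up to $q$. The magnetization $m_q=\Phi'(q,Y_q)$ and the susceptibility $\chi_q=\Phi''(q,Y_q)$ satisfy
\begin{equation}
dm=\beta\chi\,d\mathcal B,\qquad d\chi=-\beta^2x\chi^2dq+\beta\Phi'''d\mathcal B,\qquad \chi_{q_1}=1-m_{q_1}^2.\tag{6}
\end{equation}

The Parisi solution has $n=0$ and
\begin{equation}
\mu=x_0\delta_{q_0}+\rho(q)\,dq+(1-x_1)\delta_{q_1},\qquad x(q)=x_0+\int_{q_0}^q\rho\quad\text{on }[q_0,q_1].\tag{7}
\end{equation}
Its support is the whole interval $[q_0,q_1]$, the density $\rho$ is smooth, and $0<x_1=x(q_1)<1$. For $H=0$ and $T<1$ this is Theorem 1.1 of [14], with $q_0=x_0=0$. For $H>0$ it holds whenever replica symmetry is broken; then $q_0>0$, $x_0>0$, and $\rho$ is strictly positive up to both ends [15]. We also use the standard facts [14,16,17] that $|m|\le1$, $0<\chi\le1$, that all $y$-derivatives of $\Phi'$ are bounded, and that on $[q_0,q_1]$
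\begin{equation}
\E m_q^2=q,\qquad \beta^2\E\chi_q^2=1,\qquad x(q)=\frac{\E\,\Phi'''(q,Y_q)^2}{2\,\E\chi_q^3}.\tag{8}
\end{equation}
Repeated use of It\^o's formula in the last relation shows that $x$ is smooth up to the endpoints.

For $H=0$ we need the density at the origin. The function $\Phi'''$ is odd in $y$, solves a linear homogeneous parabolic equation with bounded coefficients, and is negative for $y>0$ at $q=q_1$. The maximum principle and Hopf's lemma give $\Phi''''(0,0)<0$. Expanding (8) at small $q$, where $\chi_0=1/\beta$ and $\E Y_q^2\simeq\beta^2q$, one finds
\begin{equation}
\rho(0)=\tfrac12\beta^5\,\Phi''''(0,0)^2>0,\qquad\text{hence}\qquad cq\le x(q)\le Cq.\tag{9}
\end{equation}
Throughout, $c$ and $C$ are positive constants. They may depend on $T$, $H$ and on the intervals fixed below, but not on $p$ or on the overlaps. We write $\wedge$ and $\vee$ for minimum and maximum.

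\head{3. Exact Masses in RFT Space}

From now on each level is named by its overlap: $r$ stands for $Q_r$, and the cross-overlap $R+1$ is written $1$. The block $t\ge1$ is labelled by $k=Q_{t-1}$, and the block $t=0$ by $L$.

The averages in (2) have a known representation [16]. Decouple $Q^{ab}$ with Gaussian fields that branch along the tree. A branch that carries $x$ replicas has weight $e^{x\Phi}$, which produces the drift in (5). Thus the fields follow (5), independently after each branching, and each spin has conditional mean $m_{q_1}$. Define
\begin{equation}
\xi_q^s=\tfrac12\,\partial_y\E[m_s^2\,|\,Y_q=y]\Big|_{y=Y_q}\quad(q\le s),\qquad \xi_q^s=m_s\chi_q\quad(q\ge s).\tag{10}
\end{equation}
The two expressions agree at $q=s$, and $d(\E_qm_s^2)=2\beta\xi_q^s\,d\mathcal B$ for $q<s$. In both ranges $\xi^s_q$ has drift $-\beta^2x\chi_q\xi_q^s$. This follows from the $y$-derivative of the backward equation for $q<s$, and from (6) for $q>s$.

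For $r\le s$, the four-spin average in the LA geometry and its derivative in $t$ are
\begin{equation}
\begin{array}{lll}
t\le r: & \E[\E_tm_r^2\;\E_tm_s^2],\qquad & 4\beta^2\,\E[\xi_t^r\xi_t^s],\\[2pt]
r\le t\le s:\quad & \E[m_rm_t\,\E_tm_s^2], & 2\beta^2\,\E[\xi_t^r\xi_t^s],\\[2pt]
s\le t\le q_1: & \E[m_rm_sm_t^2], & \phantom{2}\beta^2\,\E[\xi_t^r\xi_t^s].
\end{array}\tag{11}
\end{equation}
At $t=0$ the average equals the disconnected term of (2), and at $t=1$ it equals $\E[m_rm_s]$. The factors $4,2,1$ compensate the weights $1,2,4$ in (3), so that
\begin{equation}
K_k(r,s)\equiv-\tfrac14\hat M^{r,s}_k=\beta^2\,\E[\chi_{q_1}m_rm_s]+\beta^4\int_k^{q_1}x(q)\,\E[\xi_q^r\xi_q^s]\,dq.\tag{12}
\end{equation}
For the block $L$ the lower limit is $0$.

In the replicon geometry the four-spin average is $\E[\E_rm_u^2\,\E_rm_v^2]$, with $m_1^2$ read as $1$. By (6), $\chi_k=\E_k[1-m_{q_1}^2+\int_k^{q_1}x\,d(m^2)]$. Hence the double transform is $p^2+\lambda_r(k,l)$, with the replicon eigenvalues (compare [11])
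\begin{equation}
\lambda_r(k,l)=1-\beta^2\,\E[\E_r\chi_k\;\E_r\chi_l],\qquad k,l\ge r.\tag{13}
\end{equation}

The number $R$ now enters (3) and (4) only through $\mu$, the sums being Stieltjes integrals. As usual [6,7], the theory with full RSB is defined by inserting the measure (7) in these formulas. By (6) and (8), $\hat\Lambda$ becomes
\begin{equation}
D_k(r)=p^2+\beta^4\int_r^{r\vee k}x(q)\,\E[\chi_r\chi_q^2]\,dq.\tag{14}
\end{equation}
Since $\E_r\chi_k$ is positive and decreases with $k$, we have
\begin{equation}
\lambda_r(k,l)\ge c\int_r^{k\vee l}x\,dq,\qquad \lambda_r(k,l)=x(r)w(r)(k+l-2r)+O\big((k+l-2r)^2\big),\tag{15}
\end{equation}
where $w(q)=\beta^4\E\chi_q^3$. The weights $-\delta_j^{(t-1)}/\hat\Lambda_t^j$ become the positive measure
\begin{equation}
W_k=\frac{1}{D_k}\Big[x_0\delta_{q_0}+\rho\,1_{q<k}\,dq+x(k)\delta_k+2\rho\,1_{q>k}\,dq+2(1-x_1)\delta_{q_1}\Big].\tag{16}
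\end{equation}
Equation (4) then takes the form
\begin{equation}
P_k(r,s)=K_k(r,s)-\int K_k(r,q)P_k(q,s)\,dW_k(q),\qquad \tfrac14\hat F^{r,s}_k=f_k\equiv\frac{P_k(r,s)}{D_k(r)D_k(s)}.\tag{17}
\end{equation}

The inverse RFT involves $\cT_q^{q'}h=-\int_q^{q'}dh/x$, which we use in the form
\begin{equation}
\cT_q^{q'}h=\frac{h(q)-h(q')}{x(q')}+\int_q^{q'}\big(h(q)-h(k)\big)\frac{\rho(k)}{x(k)^2}\,dk,\qquad \cT_q^1h=\cT_q^{q_1}h+h(q_1).\tag{18}
\end{equation}
For $r\le s$ the propagators in direct replica space are
\begin{align}
G_t^{r,s}&=G_{q_0}^{r,s}+4\,\cT_{q_0}^{t\wedge r}f+2\,\cT_{t\wedge r}^{t\wedge s}f+\cT_{t\wedge s}^{t}f,\tag{19}\\
G^{r,r}_{u,v}&=G_u^{r,r}+G_v^{r,r}-G_r^{r,r}+(\cT_r^u\otimes\cT_r^v)\,\frac1{p^2+\lambda_r}.\tag{20}
\end{align}

It remains to evaluate $G_{q_0}^{r,s}=\lim_{n\to0}4(f_L-f_{q_0})/n$. Introduce the signed measure $\sigma^s=\delta_s-P(\cdot,s)W$, so that (17) reads $P(\cdot,s)=K\sigma^s$. For any two blocks, one of them marked by a tilde, this gives
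\begin{equation}
\tilde P(r,s)-P(r,s)=\iint(\tilde K-K)\,d\tilde\sigma^r d\sigma^s-\int\tilde P(r,\cdot)\,P(\cdot,s)\,d(\tilde W-W).\tag{21}
\end{equation}
Before the limit is taken, $x=n$ on $[0,q_0)$ and $W_{q_0}-W_L=n\delta_{q_0}/D_{q_0}(q_0)$. With the notation $\xi_q(\sigma)=\int\xi_q^s\,d\sigma(s)$ we obtain
\begin{equation}
G_{q_0}^{r,s}=\frac4{p^4}\left\{\beta^4\int_0^{q_0}\E[\xi_q(\sigma^r)\xi_q(\sigma^s)]\,dq+\frac{P(r,q_0)P(q_0,s)}{p^2}\right\},\tag{22}
\end{equation}
evaluated in the block $k=q_0$. This term vanishes for $H=0$, because then $q_0=0$ and $K_k(0,s)=0$.

\head{4. Inversion of the Longitudinal-Anomalous Blocks}

We solve (17) in five steps. All bounds are uniform in $k$.

\step{1. Separate the singular part of the kernel.} Using the drift of $\xi$ in (12), one has for $r\le s$
\[
\beta^{-2}K_k(r,s)=\E[m_r\,\xi^s_{r\vee k}]+\beta^2\int_k^{r\vee k}x\,\E[\xi_q^r\xi_q^s]\,dq.
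\]
On $[q_0,q_1]$ the diffusion has smooth coefficients with bounded derivatives. So $K_k$ is smooth, with uniformly bounded derivatives, on each of the regions $r\le s\le k$, $r\le k\le s$ and $k\le r\le s$. It\^o's formula gives
\begin{equation}
\begin{array}{ll}
\beta^{-4}\partial_rK=\E[\chi_r\,\partial_y\E_r\xi_k^s], & r\le k,\\[3pt]
\beta^{-4}\partial_rK=\E[\chi_r\,\partial_y\xi_r^s]+\int_k^rx\,\E[\xi_q^s\,\partial_r\xi_q^r]\,dq, & r\ge k,\\[3pt]
\beta^{-4}\partial_sK=\E[m_r\chi_s\,\partial_y\E_s\chi_k], & s\le k,\\[3pt]
\beta^{-4}\partial_sK=\beta^{-2}\E[m_r\,\partial_s\xi^s_{r\vee k}]+\int_k^{r\vee k}x\,\E[\xi_q^r\,\partial_s\xi_q^s]\,dq,\quad & s\ge k.
\end{array}\tag{23}
\end{equation}
As $s\downarrow q$, one has $\partial_s\xi_q^s\to\beta^2\chi\,\partial_y\chi$ and $\partial_y\xi_q^s\to\chi^2+m\,\partial_y\chi$. The first two lines of (23) agree on $r=k$, and the last two agree on $s=k$. Differentiating along these lines shows that $B=\partial_r\partial_sK$ is continuous across them. Hence $B$ is Lipschitz for $r\le s$, and its symmetric extension is Lipschitz on the square. On the diagonal there is a kink, of size
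\begin{equation}
w_k(r)=(\partial_r-\partial_s)K_k\big|_{s=r+0}=\beta^4\,\E[\chi_r^2\chi_{r\vee k}].\tag{24}
\end{equation}
This function is Lipschitz, lies between $c$ and $C$, and equals $w(r)$ for $r\ge k$. A jump of this kind was related to a cubic vertex by a Ward identity in [12].

Let $\omega$ be Lebesgue measure on $[q_0,q_1]$, with a unit mass added at $q_0$ if $H>0$. For $h\in L^2(\omega)$ put $(\cJ h)(r)=\int_{[q_0,r]}h\,d\omega$, and write $h=\dot\varphi$ when $\varphi=\cJ h$. The adjoint sends a measure $\sigma$ to $\Sigma(u)=\sigma([u,q_1])$. We have shown that
\begin{equation}
K_k=\cJ\cK\cJ^*,\qquad \cK=w_k+B,\tag{25}
\end{equation}
where $w_k$ acts by multiplication and $B$ as a bounded integral kernel. For $H>0$ the values at the added mass are $B(q_0,s)=\partial_sK_k(q_0,s)$ and $B(q_0,q_0)=K_k(q_0,q_0)-w_k(q_0)$. In all cases $B(r,s)$ is Lipschitz in $s>q_0$.

\step{2. Bound the kernel from below.} Both terms of (12) are positive semidefinite; for the longitudinal block this reflects the convexity of the Parisi functional [18]. We need a strict bound. Put
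\[
X=\int m\,d\sigma=m_{q_0}\Sigma(q_0)+\int_{q_0}^{q_1}\Sigma\,dm.
\]
Then (8) gives $\E X^2=q_0\Sigma(q_0)^2+\int\Sigma^2dq\ge c\|\Sigma\|_2^2$, and Burkholder's inequality gives $\E X^4\le C\|\Sigma\|_2^4$. The drift in (5) is bounded, so $\E\chi_{q_1}^{-2}=\E\cosh^4Y_{q_1}$ is finite. By H\"older's inequality,
\begin{equation}
\langle\Sigma,\cK\Sigma\rangle\ge\beta^2\,\E[\chi_{q_1}X^2]\ge\frac{\beta^2(\E X^2)^2}{(\E\chi_{q_1}^{-2}\;\E X^4)^{1/2}}\ge c\,\|\Sigma\|_2^2.\tag{26}
\end{equation}
Thus $\cK^{-1}$ is bounded. Substitution shows that (17) is solved by $P_k=\cJ\Pi\cJ^*$, where $\Pi=(\cK^{-1}+\cJ^*W_k\cJ)^{-1}$ has norm at most $\|\cK\|$. The solution is unique because $K_k$ and $W_k$ are positive.

\step{3. Compare with a string.} Let $\Pi^0$ and $P_k^0$ be the same objects with $B$ removed. Then $P_k^0$ is the Green function of an elastic string with energy
\[
\mathcal E(\varphi)=\int\frac{\dot\varphi^2}{w_k}\,d\omega+\int\varphi^2\,dW_k.
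\]
By Sturm-Liouville theory,
\begin{equation}
P^0_k(r,s)=\psi_-(r)\psi_+(s)\quad(r\le s),\qquad P^0_k(q,q)=\frac1{\kappa_-+\kappa_+},\qquad\kappa_\pm=\mp\frac{\dot\psi_\pm}{w_k\psi_\pm}.\tag{27}
\end{equation}
Here $\psi_\pm\ge0$ solve $d(\dot\psi/w_k)=\psi\,dW_k$, with $\psi_-$ increasing, $\psi_+$ decreasing and $\dot\psi_-\psi_+-\psi_-\dot\psi_+=w_k$. The stiffnesses $\kappa_-(q)$ and $\kappa_+(q)$ are the least energies of the parts $[q_0,q]$ and $(q,q_1]$, given $\varphi(q)=1$.

Let $A$ be an interval containing $q$. Comparing $\varphi(q)$ with the minimum of $|\varphi|$ on $A$ and using the Cauchy-Schwarz inequality, one gets
\begin{equation}
P_k^0(q,q)=\sup_\varphi\frac{\varphi(q)^2}{\mathcal E(\varphi)}\le\frac1{W_k(A)}+C|A|,\qquad\text{and also}\quad P_k^0(q,q)\le C\,\omega([q_0,q]).\tag{28}
\end{equation}
The first bound holds for $1/\kappa_+(q)$ as well, with $A=(q,q']$. The kernel of $\Pi^0$ is $w_k\delta(u-v)+\dot\psi_-(u\wedge v)\dot\psi_+(u\vee v)$. By the Wronskian relation, the modulus of its second term has integral over $v$ at most $w_k(u)$. So $\Pi^0$ is bounded on $L^\infty$.

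Now write $\cK^{-1}=w_k^{-1}+U$, with $U=-\cK^{-1}Bw_k^{-1}$. The resolvent identity gives
\begin{equation}
\Pi=\Pi^0-\Pi^0V\Pi^0,\qquad U\Pi=V\Pi^0,\qquad V=(1-U\Pi)U.\tag{29}
\end{equation}
The operator $B$ is bounded from $L^2$ to $L^\infty$. Therefore $\cK^{-1}=w_k^{-1}(1-B\cK^{-1})$ is bounded on $L^\infty$, and $U$ is bounded from $L^2$ to $L^\infty$. It follows that $\|Vh\|_\infty\le C\|Bw_k^{-1}h\|_\infty$.

We apply this to $g_s=\Pi^0\cJ^*\delta_s$, which is the derivative of $P_k^0(\cdot,s)$. Since $B(u,v)/w_k(v)$ is Lipschitz in $v$, an integration by parts gives
\begin{equation}
\|Vg_s\|_\infty\le C\varepsilon_k(s),\qquad\varepsilon_k(s)=P_k^0(q_0,s)+P_k^0(q_1,s)+\int_{q_0}^{q_1}P_k^0(q,s)\,dq.\tag{30}
\end{equation}
The function $P^0_k(\cdot,r)$ increases up to $r$ and then decreases, so $\|g_r\|_1\le2P_k^0(r,r)$. By (29), $P_k(r,s)-P_k^0(r,s)=-\langle g_r,Vg_s\rangle$. We conclude that, \textit{for every $p>0$ and all $k,r,s$},
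\begin{equation}
\boxed{\;|P_k(r,s)-P_k^0(r,s)|\le C\,P_k^0(r,r)\,\varepsilon_k(s)\le3C\,P_k^0(r,r)\,P_k^0(s,s).\;}\tag{31}
\end{equation}
In particular $|P_k(r,s)|\le CP_k^0(r,r)$. For $\varphi=P_k(\cdot,s)$ and $\Sigma=\cJ^*\sigma^s=\cK^{-1}\dot\varphi$, the same identities give, in the supremum norm,
\begin{equation}
\dot\varphi=g_s-\Pi^0Vg_s=g_s+O(\varepsilon_k(s)),\qquad\Sigma=\dot\varphi/w_k+Vg_s=g_s/w_k+O(\varepsilon_k(s)).\tag{32}
\end{equation}

\step{4. Solve the string at small momentum.} To the right of $k$ the string does not depend on $k$. Neither does $e(r,s)=\psi_+(s)/\psi_+(r)=\exp(-\int_r^sw\kappa_+)$, for $k\le r\le s$. The difference of two Green functions solves the homogeneous equation there in each variable, whence
\begin{equation}
P^0_{q_0}(r,s)-P^0_k(r,s)=\big[P^0_{q_0}(k,k)-P^0_k(k,k)\big]\,e(k,r)\,e(k,s),\qquad k\le r\le s.\tag{33}
\end{equation}
On a closed interval where $\rho>0$, (28) with $|A|\le p$ gives
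\begin{equation}
P_k^0(r,r)\le Cp,\qquad e(r,s)\le e^{-c(s-r)/p},\qquad k\le r\le s.\tag{34}
\end{equation}
Conversely, a linear trial function of width $p$ shows that $\kappa_\pm$ is at most $C/p$ plus the atoms of $W_k$ under it. In particular
\begin{equation}
P_k^0(k,k)=p^2/x(k)+O(p^3)\tag{35}
\end{equation}
for $k$ in a compact part of $(q_0,q_1)$.

In the block $q_0$ the stiffnesses obey $\mp\kappa_\pm'=2\rho/p^2-w\kappa_\pm^2$. Define
\begin{equation}
\alpha(q)=\sqrt{2w(q)/\rho(q)},\qquad\gamma(q)=\sqrt{2w(q)\rho(q)},\qquad w(q)=\beta^4\,\E\chi_q^3.\tag{36}
\end{equation}
Where $\rho>0$, the functions $\bar\kappa_\pm=2/(\alpha p)\mp\alpha'/(2w\alpha)$ solve these equations up to $O(1)$. The differences $d_\pm=\kappa_\pm-\bar\kappa_\pm$ then satisfy $\mp d_\pm'=-w(\kappa_\pm+\bar\kappa_\pm)d_\pm+O(1)$, with a damping rate of at least $c/p$. They start from $O(1/p)$, so after a distance $y$ they are $O(p+p^{-1}e^{-cy/p})$.

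Fix a closed interval $I\subset(q_0,q_1)$ on which $\rho>0$, and a second such interval $I'$ containing $I$ in its interior. On $I'$ we obtain
\begin{equation}
P^0_{q_0}(k,k)=\tfrac14p\,\alpha(k)+O(p^3),\qquad e(r,s)=\sqrt{\frac{\alpha(s)}{\alpha(r)}}\,\exp\Big(-\frac1p\int_r^s\gamma\Big)+O(p^2).\tag{37}
\end{equation}
The relative error in $e(r,s)$ is $O(p(s-r))$, and the exponential turns it into $O(p^2)$.

Next we show that
\begin{equation}
\varepsilon_k(s)\le Cp^2\quad\text{for }k\le s,\quad\text{if }s\in I,\text{ or }s=q_1,\text{ or }H>0.\tag{38}
\end{equation}
Let $\varphi=P^0_k(\cdot,s)$. Integrating the string equation gives $\int\varphi\,dW_k\le1$. Hence $\varphi(q_1)$, $x(k)\varphi(k)$ and $\int_k^{q_1}\varphi\rho$ are all $O(p^2)$. This settles $s=q_1$, where $\varphi\le\varphi(q_1)$. In the other cases, the range $[q_0,k]$ contributes $O(p^2)$ because $\varphi\le\varphi(k)$ there; for $H=0$ use (9) and $\varphi(0)=0$. On $(k,q_1)$ we have $\rho\ge c$ if $H>0$. If $H=0$, then $\rho\ge c$ on $I'$, and outside $I'$ the function $\varphi$ is exponentially small by (34).

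\step{5. Control the root of the tree.} The inverse RFT divides by $x$, so the lowest blocks need separate bounds. By (10),
\[
\xi_q(\sigma)=\chi_q\int_0^q\Sigma\,dm+\int_q^{q_1}\Sigma(s)\,\partial_s\xi_q^s\,ds\qquad(H=0).
\]
For $H>0$ and $q\le q_0$ the corresponding expression is $\Sigma(q_0)\xi_q^{q_0}+\int_{q_0}^{q_1}\Sigma\,\partial_s\xi_q^s\,ds$. In the $ds$ integral we insert (32) for $\sigma=\sigma^r$ and integrate $g_r$ by parts. This bounds that integral by $C[\varepsilon_k(r)+P_k^0(q\vee q_0,r)]$.

For $H>0$ it follows that $\xi_q(\sigma^r)=O(p^2)$ in (22). Also $P^0_{q_0}(q_0,q_0)\le Cp^2$, so (31) gives $|P_{q_0}(q_0,r)|\le Cp^2(e(q_0,r)+p^2)$. Therefore
\begin{equation}
|G^{r,s}_{q_0}|\le C\big(1+p^{-2}e(q_0,r)\big).\tag{39}
\end{equation}

For $H=0$ and $k\le r\le s$, put $\tau_r=e(k,r)+\varepsilon_0(r)+\varepsilon_k(r)$. In either of the blocks $0$ and $k$, on $[0,k]$ and just above $k$, one has $|g_r|/w\le e(k,r)$, where $w$ is the weight (24) of that block. Indeed, for $k<r$ this ratio is nonnegative and increases to $\kappa_-(k)P^0(k,k)e(k,r)$, and it never exceeds $1$ in modulus. By (32), $\dot\varphi$ and $\Sigma$ are $O(\tau_r)$ in this range, for $\varphi=P(\cdot,r)$.

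We now apply (21) to the two blocks. Since $\E\,\xi_q(\sigma^r)^2\le C\tau_r^2$ for $q\le k$, the first term is $O(k^2\tau_r\tau_s)$. The two measures agree above $k$, so the second term is a difference of two integrals of the type
\[
\int_{[0,k]}\tilde\varphi\,\varphi\,dW=\int_0^k\dot{\tilde\varphi}(u)\Big(\int_{[u,k]}\varphi\,dW\Big)du,
\]
in which $\varphi$ and $W$ belong to the same block. The inner integral equals $\Sigma(k+0)-\Sigma(u)+1_{r=k}=O(\tau_r)$. It is also $O(\tau_rk^2/p^2)$, because $|\varphi|\le Ck\tau_r$ and $W([0,k])\le Ck/p^2$. Altogether,
\begin{equation}
|P_0(r,s)-P_k(r,s)|\le C\,\frac{k^2}{k+p}\,\tau_r\tau_s\qquad(H=0).\tag{40}
\end{equation}
In particular the integral in (19) converges at $k=0$.

\head{5. Infrared Propagators}

We now return to direct replica space. In cases I to III the direct overlaps $r\le s$ lie in the interval $I$.

\step{I) Cross-overlap $t\le r$.} Here $f_k=P_k(r,s)/p^4$. With $\Delta_k=P_{q_0}(r,s)-P_k(r,s)$, (19) reads
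\begin{equation}
G_t^{r,s}=G^{r,s}_{q_0}+\frac4{p^4}\left[\frac{\Delta_t}{x(t)}+\int_{q_0}^t\Delta_k\frac{\rho(k)}{x(k)^2}\,dk\right].\tag{41}
\end{equation}
The first term is $O(1)$ by (39). By (31) and (38) we may replace $P$ by $P^0$ with an error $O(p^3)$. For $k\in I'$, equations (33), (35) and (37) then give
\[
\Delta_k=\left[\frac p4\sqrt{\alpha(r)\alpha(s)}-\frac{p^2}{x(k)}\right]e^{-\ell(k)/p}+O(p^3),\qquad\ell(k)=\int_k^r\gamma+\int_k^s\gamma.
\]
Below $I'$ one has $\Delta_k=O(p^3)$. For $H=0$, (40) shows that a fixed neighbourhood of $k=0$ contributes only $O(p^4\ln(1/p))$ to the bracket in (41).

The remaining integral is dominated by its upper end. Since $\ell'=-2\gamma$ and $\alpha\rho=\gamma$, it equals $p^2e^{-\ell(t)/p}/8x(t)^2+O(p^3)$. Hence, for $t\in I'$,
\begin{equation}
G_t^{r,s}=e^{-\ell(t)/p}\left[\frac{\sqrt{\alpha(r)\alpha(s)}}{x(t)\,p^3}-\frac7{2x(t)^2p^2}\right]+O(1/p),\tag{42}
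\end{equation}
while $G_t^{r,s}=O(1/p)$ for $t$ below $I'$.

\step{II) Cross-overlap $t>r$.} For $k\ge r$, use (28) with $A=[r,k]$, which contains the atom at $k$. Together with (14) this gives $P_k^0(r,r)\le p^2/x(k)+C(k-r)\le CD_k(r)/x(r)$. We claim that
\begin{equation}
|f_k|\le\frac C{x(r)p^2},\qquad f_k=\frac{e(r,s)}{x(r)D_k(r)}+O(1/p)\qquad(k\ge r).\tag{43}
\end{equation}
The first bound follows at once from (31), and it holds for all $r\le s$, not only in $I$.

For the second, note that $P^0_k(s,s)/D_k(s)$ is $O(1)$ if $s\le k$ and $O(1/p)$ otherwise. So (31) lets us replace $P$ by $P^0$. With $j=s\wedge k$, what remains is
\[
\frac{P^0_k(j,j)}{D_k(j)}\;\frac{\psi_-(r)}{\psi_-(j)}\;\frac{e(j,s)}{D_k(r)}.
\]
If $k-r\ge p$, this and the explicit term of (43) are both $O(1/p)$.

Suppose $k-r<p$. Between $r$ and $k-0$ we have $\kappa_-\le C+W_k([q_0,k))\le C\ln(1/p)$. The second factor is therefore $1+O((k-r)\ln(1/p))$. Also $e(j,s)=e(r,s)[1+O((k-r)/p)]$. Just below the atom at $k$, $1/\kappa_+=p^2/x(k)+O(p^3)$. On $(r,k)$ we have $1/\kappa_+\le CD_k\le Cp$, so
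\[
-(1/\kappa_+)'=w_k-\rho/(D_k\kappa_+^2)=w(r)+O(p).
\]
Integrating and comparing with (14), the first factor is $x(r)^{-1}[1+O(p+D_k(r)\ln(1/p))]$. Each of these relative errors is $O(1/p)$ after division by $D_k(r)$, which proves (43).

By (43), both $(k-r)|f_k|$ and $\int_r^{q_1}|f_k|\,dk$ are $O(1/p)$. Hence (18) reduces to $\cT_q^{q'}f=(f_q-f_{q'})/x(r)+O(1/p)$ for $r\le q\le q'$, with $f_1=0$. Define
\[
\theta(y)=\frac{x(r)w(r)\,y}{p^2+x(r)w(r)\,y}\quad(y\ge0),\qquad\theta(y)=0\quad(y\le0).
\]
By (15), $1/D_k(r)=[1-\theta(k-r)]/p^2+O(1)$. Inserting this in (19) and combining with (42), we arrive at
\begin{equation}
\boxed{\;G_t^{r,s}=e^{-\ell/p}\left\{\frac{\sqrt{\alpha(r)\alpha(s)}}{x\,p^3}+\frac{\theta(t-r)+\theta((t\wedge s)-r)-\frac72}{x^2p^2}\right\}+O(1/p),\;}\tag{44}
\end{equation}
where $x=x(t\wedge r)$ and $\ell=\ell(t\wedge r)$. \textit{This holds uniformly for $r\le s$ in $I$ and for all cross-overlaps $t\ge r/2$. For smaller $t$ the propagator is $O(1/p)$.}

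\step{III) Replicon geometry.} By (15), $1/(p^2+\lambda_r(k,l))\le C/(p^2+k+l-2r)$. The reduction of $\cT$ just used therefore applies to both variables in (20), with an error $O(\ln(1/p))$. The last term of (20) becomes $[\theta(u-r)+\theta(v-r)-\theta(u+v-2r)]/x^2p^2$, with $x=x(r)$. \textit{Uniformly for $r\in I$ and $u,v\ge r$},
\begin{equation}
\boxed{\;G^{r,r}_{u,v}=\frac{\alpha(r)}{x\,p^3}+\frac{2\theta(u-r)+2\theta(v-r)-\theta(u+v-2r)-\frac72}{x^2p^2}+O(1/p).\;}\tag{45}
\end{equation}
The case $u=v=1$ is (1).

\step{IV) A pure state, $r=s=q_1$.} The atom at $q_1$ now dominates the stiffness. The trial function of width $p$ gives
\[
P_k^0(q_1,q_1)=\frac{p^2}{2(1-x_1)}+O(p^3)\quad(k\le q_1-p),\qquad P_{q_1}^0(q_1,q_1)=\frac{p^2}{2-x_1}+O(p^3),
\]
and $P_k^0(q_1,q_1)=O(p^2)$ in between. The error (31) is $O(p^4)$, and the root is controlled by (38)--(40) as before. The integral in (41) is thus $O(p^3)$, and only $\Delta_{q_1}$ survives. By (19), $G_1=G_{q_1}+f_{q_1}$, and by (20), $G_{1,1}=2G_1-G_{q_1}+p^{-2}$. \textit{Up to terms $O(1/p)$},
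\begin{equation}
\boxed{\begin{gathered}
G^{q_1,q_1}_{1,1}=\frac{3-x_1}{(1-x_1)\,p^2},\qquad G^{q_1,q_1}_{1}=\frac{3-x_1}{(1-x_1)(2-x_1)\,p^2},\\
G^{q_1,q_1}_{q_1}=\frac2{(1-x_1)(2-x_1)\,p^2}.
\end{gathered}}\tag{46}
\end{equation}

In (44), $\ell$ is the distance along the tree, in the metric $\gamma\,dq$, from the node where $a$ and $b$ separate to the node where $c$ and $d$ separate. The leading fluctuation of $Q^{ab}$ thus depends only on the node, and it has the covariance of an Ornstein-Uhlenbeck process on the tree with correlation length $p$.

The truncated model provides a check. With unit couplings it has $w=1$ and $\rho=2$, so that $\alpha=1$ and $\gamma\,dq=dx$. The $p^{-3}$ term of (44) then becomes that of Ferrero and Parisi [8]. The $t$-derivative of (42) contains the combination $2/p-8/x$ of their equation (34), which confirms the number $7/2$. For $x_1\to0$ the amplitudes in (46) tend to $3$, $3/2$ and $1$, as found near $T_c$ [7].

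\head{6. Gaussian Free Energy in the Infrared}

The Gaussian correction to the free energy is $(2\beta)^{-1}\sum_{\mathbf p}\mathcal F(p)$, with $\mathcal F=\lim_{n\to0}n^{-1}\ln\det M$ [5]. There are $n(p_r-p_{r+1})/2$ pairs of replicas at level $r$, so
\begin{equation}
\frac{d\mathcal F}{dp^2}=-\frac12\Gamma(p),\qquad\Gamma(p)=\int G^{r,r}_{1,1}(p)\,d\mu(r).\tag{47}
\end{equation}
The function $\Gamma$ is the Gaussian overlap correlation averaged over all pairs. To find it we need bounds that hold for every $r$. From (18), $|\cT_r^1h|\le2\sup|h|/x(r)$. With (20) and the first bound of (43) this gives
\begin{equation}
|G^{r,r}_{1,1}-G^{r,r}_r|\le\frac{C}{x(r)^2p^2}.\tag{48}
\end{equation}
By (46), the atom at $q_1$ contributes $O(p^{-2})$ to $\Gamma$.

For $H>0$, both $x$ and $\rho$ are bounded below. By (31) and (34), $|\Delta_k|\le Cp$. Then (39), (41) and (48) show that $p^3G_{1,1}^{r,r}$ is bounded, and that the atom at $q_0$ contributes $O(p^{-2})$. By (45) and dominated convergence, $p^3\Gamma\to\int\rho\alpha/x\,dq$.

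For $H=0$, fix $\delta>0$ such that $\rho>0$ on $[0,3\delta]$. We distinguish three ranges.

\step{A) $r\le p$.} By (40), $|\Delta_k|\le Ck^2/p$, so $G_r^{r,r}=O(p^{-4})$. By (28), $|f_k|\le Cr/p^4$, so $\cT_r^1f=O(p^{-4})$. For the replicon term, (6) and (15) give
\[
|\partial_k\lambda_r|\le Cx(k),\qquad|\partial_k\partial_l\lambda_r|\le Cx(k)x(l),\qquad\lambda_r\ge c\,[(k-r)^2+(l-r)^2].
\]
That term is therefore at most $C\iint(p^2+\lambda_r)^{-3}dk\,dl+C=O(p^{-4})$. This range contributes $O(p^{-3})$ to $\Gamma$.

\step{B) $p\le r\le2\delta$.} Here $\varepsilon_k(r)\le Cp$ for $k\le r$. By (40), the part $k\le r/2$ of the integral in (41) is $O(p^2\ln(1/p)+(r/p)e^{-cr/p})$. For $k\ge r/2$, equations (31), (33) and (34) give $|\Delta_k|\le C(pe^{-c(r-k)/p}+p^2)$, and this part is $O(p^2/r^2)$. The estimate of $d_\pm$ in Section 4, together with $P_r^0(r,r)\le p^2/x(r)$, gives $\Delta_r=p\alpha(r)/4+O(p^2/r)$. With (48) we obtain
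\begin{equation}
G^{r,r}_{1,1}=\frac{\alpha(r)}{x(r)\,p^3}+O\!\left(\frac{r^{-2}+\ln(1/p)}{p^2}\right).\tag{49}
\end{equation}
Since $\rho/x=1/r+O(1)$, this range contributes $\alpha(0)\,p^{-3}\ln(1/p)+O(p^{-3})$.

\step{C) $2\delta\le r<q_1$.} Here we allow $\rho$ to have zeros. Let $Z(r)=\sup_{k\le r}P_k^0(r,r)$. By (28), $Z\le C$, and $Z(r)\le p^2/\mu([r,r+y])+Cy$ for every $y>0$. Since $\mu$ has full support, $Z(r)\to0$ as $p\to0$. Moreover $\rho Z\le Cp$: if $\rho(r)\ge2p\sup|\rho'|$ take $y=p$, and otherwise use $Z\le C$. In (41) we apply (40) for $k\le\delta$ and $|\Delta_k|\le CZ$ for $k\ge\delta$. This gives
\begin{equation}
\rho\,|G_r^{r,r}|\le\frac{C\rho}{p^4}\Big[Z+(Z+p)^2\ln\frac1p\Big]\le\frac C{p^3}\Big[1+Z\ln\frac1p\Big].\tag{50}
\end{equation}
By (48) and dominated convergence, this range contributes $o(p^{-3}\ln(1/p))$.

\medskip
We collect the contributions, using $w(0)=\beta$ for $H=0$. \textit{At every point of the glassy phase, as $p\to0$},
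\begin{align}
H>0:&\qquad\Gamma\sim\frac{\mathcal A}{p^3},&\mathcal F&\sim\frac{\mathcal A}{p},&\mathcal A&=\int_{q_0}^{q_1}\frac{\sqrt{2w\rho}}{x}\,dq,\tag{51}\\
H=0:&\qquad\Gamma\sim\mathcal A_0\frac{\ln(1/p)}{p^3},&\mathcal F&\sim\mathcal A_0\frac{\ln(1/p)}p,&\mathcal A_0&=\sqrt{\frac{2\beta}{\rho(0)}}.\tag{52}
\end{align}
The forms of $\mathcal F$ follow by integrating (47). Both amplitudes are strictly positive, so the replica sum never cancels the leading singularity. In dimension $d$, the Gaussian free energy converges in the infrared exactly when $d>1$. The local overlap fluctuation $\int\Gamma\,d^dp$ does so exactly when $d>3$.

\head{7. Conclusion}

We have solved in the infrared the equations that the RFT leaves open in the LA sector, without expanding the Lagrangian. The exact kernel (12) is a strictly positive covariance with a kink on its diagonal. At small momentum the kink controls the inverse, and the effect of the rest of the kernel is bounded by (31). The $p^{-3}$ law known near $T_c$ therefore holds throughout the glassy phase. Temperature and field enter the two leading terms only through $x(q)$ and $w(q)$, and within a pure state only through the breakpoint $x_1$.

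These are results about the Gaussian replica theory, and they do not include loop corrections. The constants in the error bounds are not claimed to be uniform as $T\to0$, as $H\to0$, or at the phase boundary. For $H>0$, formulas (44) and (45) cover every interior overlap. For $H=0$ they cover the interior overlaps at which $\rho>0$, a dense open set that includes all small positive overlaps. Formulas (31), (46), (51) and (52) need no such condition.

\head{References}

\noindent [1] Parisi G 1979 \textit{Phys. Rev. Lett.} \textbf{43} 1754; 1980 \textit{J. Phys.} A \textbf{13} 1101

\noindent [2] Edwards S F and Anderson P W 1975 \textit{J. Phys.} F \textbf{5} 965

\noindent [3] Temesv\'ari T, De Dominicis C and Kondor I 1994 \textit{J. Phys.} A \textbf{27} 7569

\noindent [4] De Dominicis C, Carlucci D M and Temesv\'ari T 1997 \textit{J. Phys.} I \textit{France} \textbf{7} 105

\noindent [5] Pimentel I R and De Dominicis C 2014 Spin glass field theory with replica Fourier transforms, arXiv:1412.8688

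\noindent [6] De Dominicis C and Kondor I 1984 \textit{J. Physique Lett.} \textbf{45} L205; 1985 \textit{J. Physique Lett.} \textbf{46} L1037

\noindent [7] De Dominicis C, Kondor I and Temesv\'ari T 1998 \textit{Spin Glasses and Random Fields} ed A P Young (Singapore: World Scientific) p 119, arXiv:cond-mat/9705215

\noindent [8] Ferrero M E and Parisi G 1996 \textit{J. Phys.} A \textbf{29} 3795, arXiv:cond-mat/9511049

\noindent [9] De Dominicis C, Giardina I, Marinari E, Martin O C and Zuliani F 2005 \textit{Phys. Rev.} B \textbf{72} 014443

\noindent [10] Temesv\'ari T 2013 The perturbative structure of spin glass field theory, arXiv:1312.7310

\noindent [11] Goltsev A V 1984 \textit{J. Phys.} A \textbf{17} 237; Kondor I and De Dominicis C 1986 \textit{Europhys. Lett.} \textbf{2} 617

\noindent [12] De Dominicis C, Temesv\'ari T and Kondor I 1998 On Ward-Takahashi identities for the Parisi spin glass, arXiv:cond-mat/9802166

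\noindent [13] Crisanti A and De Dominicis C 2011 Stability of the Parisi solution for the Sherrington-Kirkpatrick model near $T=0$, arXiv:1101.5233

\noindent [14] Lopatto P 2026 Full replica symmetry breaking in the Sherrington-Kirkpatrick model, arXiv:2607.11756

\noindent [15] Lopatto P 2026 Parisi measure of the Sherrington-Kirkpatrick model with external field, arXiv:2610.00127

\noindent [16] de Almeida J R L and Lage E J S 1983 \textit{J. Phys.} C \textbf{16} 939; Sommers H-J and Dupont W 1984 \textit{J. Phys.} C \textbf{17} 5785; M\'ezard M and Virasoro M A 1985 \textit{J. Physique} \textbf{46} 1293

\noindent [17] Auffinger A and Chen W-K 2015 \textit{Probab. Theory Relat. Fields} \textbf{161} 817; Jagannath A and Tobasco I 2017 \textit{Probab. Theory Relat. Fields} \textbf{167} 615

\noindent [18] Auffinger A and Chen W-K 2015 \textit{Commun. Math. Phys.} \textbf{335} 1429

\end{document}
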